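\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\hull}[1]{\widehat{#1}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Unions of totally-real planes]{Elementary proofs for the polynomial
convexity of unions of totally-real planes in $\C^2$}
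\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Gorai's theorems on the local polynomial convexity of
finite unions of totally-real planes in $\C^2$. The only approximation theorem
used is Runge's. One assertion of the theorem on $N+1$ planes, the case of real
eigenvalues, is false as originally stated. We give a counterexample and prove
the assertion in every case in which it is true. All the other assertions are
proved in full. For three planes, the commutator of the two matrices supplies a
separating polynomial, and optimality is read off from a single
hypergeometric equation.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

The polynomial hull $\hull K$ of a compact set $K\subset\C^2$ consists of the
points $p$ such that $|q(p)|\le\sup_K|q|$ for all holomorphic polynomials $q$.
A closed set $E$ is \emph{locally polynomially convex} at $0$ if its
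intersection with some closed ball centred at $0$ equals its own hull. Our sets
$E$ will be finite unions of real planes through $0$. They are invariant under
dilations, so the condition is equivalent to
\[
 \hull K\subset E\quad\text{for every compact }K\subset E.
\]
We then simply call $E$ \emph{polynomially convex}. This property is preserved
by $\C$-linear changes of coordinates. We shall revisit three results of Gorai
\cite{G1}:
\begin{itemize}
\item a criterion for any number of totally-real planes, under a weak
commutation hypothesis;
\item open sufficient conditions for three planes;
\item the optimality of those conditions.
\end{itemize}

Let $P_0,\dots,P_N$ be totally-real planes through $0$ with $P_0\cap P_j=\{0\}$
for $j\ge1$. Choose coordinates in which $P_0=\R^2$. Every other plane is then a
graph over $i\R^2$, and we obtain \emph{Weinstock's normal form}
\begin{equation}\label{E:normal}
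 P_0=\R^2,\qquad P_j=M(A_j):=(A_j+i\id)\R^2,\quad A_j\in\R^{2\times2},
 \quad 1\le j\le N.
\end{equation}
A matrix $T\in GL(2,\R)$ preserves $\R^2$ and maps $M(A)$ onto $M(TAT^{-1})$,
so we may conjugate all the $A_j$ by $T$. We write $E=P_0\cup\dots\cup P_N$ and
$J=\smat01{-1}0$.

The case $N=1$ was settled by Weinstock \cite{Wk}. Thomas \cite{T} found three
planes whose union is not polynomially convex although the union of any two is.
The theorems of \cite{G1} are deduced from these two results, Kallin's lemma
\cite{K}, a lemma of Stolzenberg \cite{St}, Florentino's triangularization
theorem \cite{Fl} and several matrix computations. The subject is developed
further in \cite{G2,G3,G4,AG}. The recent papers \cite{G4,AG} again obtain
convexity from matrix normal forms and Kallin's lemma; see in particular
\cite[Theorem~3.1]{AG}, which is one half of Theorem~\ref{T:comm} below. In
\cite{G4}, the non-convexity of Thomas's triples is derived from Wiegerinck's
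theorems on analytic discs \cite{Wi}. Our proofs assume none of these results.

We number the three theorems as in \cite{G1}. The first needs some terminology.

\begin{definition}
The \emph{reduced length} $L$ of $\{A_1,\dots,A_N\}$ is the largest size of a
subfamily in which no two members commute. Such a subfamily of size $L$ is a
\emph{maximal reduction}. A \emph{hole} of a closed set $X\subset\C$ is a bounded
component of $\C\setminus X$.
\end{definition}

\begin{theorem}\label{T:N}
Let $P_0,\dots,P_N$ be distinct totally-real planes in the form \eqref{E:normal}.
Assume:
\begin{itemize}
\item[$(*)$] $\det[A_j,A_k]=0$ for all $j,k$; and, if $L=3$, then
$\Tr(ABC-CBA)=0$ for all $A,B,C$ in some maximal reduction.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] Suppose that all the $A_j$ have real eigenvalues. After a common real
conjugation, $A_j=\smat{\mu_j}{a_j}0{\nu_j}$ for all $j$. The union $E$ is
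polynomially convex if and only if none of the sets
\[
 X_\nu:=\bigcup_{j\,:\,\nu_j=\nu}\bigl(a_j+(\mu_j+i)\R\bigr)\subset\C,
 \qquad\nu\in\R,
\]
has a hole. In particular, $E$ is polynomially convex if no three of the planes
lie in a real hyperplane, for instance if $N\le2$ or if the planes are pairwise
transverse.
\item[(b)] Suppose that some $A_j$ has non-real eigenvalues. Then each $A_k$ has
spectrum of the form $\{\lambda_k,\bar\lambda_k\}$. Put $V_0=1$ and
$V_k=|\lambda_k|^2-1+2i\re\lambda_k$. The union $E$ is polynomially convex if
and only if there are no $l\ne m$ and $c>0$ with $V_l=cV_m$.
\end{itemize}
\end{theorem}

Part (b) is as in \cite{G1}. Part (a) is a correction: \cite[Theorem~1.2(a)]{G1}
asserts that $E$ is always polynomially convex in this case, and \emph{that is
false}. Take
\[
 A_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 A_2=\begin{pmatrix}-1&0\\0&0\end{pmatrix},\qquad
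 A_3=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
These matrices are upper triangular, so they have real eigenvalues and satisfy
$(*)$. The slice $\{z:(z,i)\in E\}$ consists of the lines $(1+i)\R$, $(-1+i)\R$
and $1+i\R$, which bound the triangle with vertices $0$ and $1\pm i$. By the
maximum principle, the point $(\frac12,i)\notin E$ lies in the hull of a compact
subset of $E$. The argument in \cite{G1} takes every such slice to be a single
line. (These remarks refer to the arXiv text of August 2011.)

The two theorems on three planes need no change.

\begin{theorem}\label{T:comm}
Let $P_0,P_1,P_2$ be totally-real planes in the form \eqref{E:normal} whose
pairwise unions are polynomially convex. If $\det[A_1,A_2]$, $\det A_1$ and
$\det A_2$ are all positive, or all negative, then $E$ is polynomially convex.
\end{theorem}

Let $\Omega$ be the open set of pairs $(A_1,A_2)$ of real $2\times2$ matrices
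such that $A_1$ has two distinct eigenvalues in $\C$. Given $T\in GL(2,\R)$,
write $\mathscr A_j=TA_jT^{-1}$ and consider the inequalities
\begin{equation}\label{E:def}
 \det(\mathscr A_j+\mathscr A_j\tp)>0,\qquad j=1,2.
\end{equation}

\begin{theorem}\label{T:three}
Let $P_0,P_1,P_2$ be totally-real planes in the form \eqref{E:normal} whose
pairwise unions are polynomially convex, and let $(A_1,A_2)\in\Omega$.
\begin{itemize}
\item[$(i)$] Let $A_1$ have real eigenvalues. If $\det[A_1,A_2]=0$, then $E$ is
polynomially convex. Otherwise there is a $T$ for which $\mathscr A_1$ is diagonal
and the off-diagonal entries of $\mathscr A_2$ are equal or opposite. If
\eqref{E:def} holds for some such $T$, then $E$ is polynomially convex.
\item[$(ii)$] Let $A_1$ have non-real eigenvalues. There is a $T$ for which
$\mathscr A_1\in\R\id+\R J$ and the off-diagonal entries of $\mathscr A_2$ are
opposite. If \eqref{E:def} holds for some such $T$, then $E$ is polynomially
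convex.
\end{itemize}
Let $\Omega^*\subset\Omega$ be the set of pairs that meet the sufficient
conditions in $(i)$ or $(ii)$. These conditions are optimal in the following
sense. For small $\eps>0$ there are triples of totally-real planes, with matrices
$(A_1^\eps,A_2^\eps)\in\Omega\setminus\Omega^*$, such that
\begin{itemize}
\item the union of any two of the planes is polynomially convex;
\item the union of all three is not;
\item $(A_1^\eps,A_2^\eps)$ converges to a point of $\Omega\cap\partial\Omega^*$
as $\eps\searrow0$.
\end{itemize}
\end{theorem}

Let us say what is borrowed and what is simplified. The polynomials used for
Theorem~\ref{T:N}, the obstruction by annuli, and the separation of planes by a
quadratic polynomial come from \cite{Wk,G1}. Lemma~\ref{L:fibre} is a variant of
Stolzenberg's lemma, and Lemma~\ref{L:sep} is an instance of Kallin's. We prove
both by the standard device of multiplying by a weight (see \cite{S} for the
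general theory); here the weights are explicit and Runge's theorem suffices.
Lemma~\ref{L:eigen} is Florentino's criterion, which we obtain by counting
eigenlines. Eigenvector coordinates then give both directions of
Theorem~\ref{T:N}(b) at once, and Weinstock's theorem in $\C^2$ becomes a
consequence rather than an ingredient. Theorem~\ref{T:comm} needs no normal forms
and no cases, only trace identities for $[A_1,A_2]$ that are familiar from
J{\o}rgensen's work on Kleinian groups.

For optimality we use a family different from that of \cite{G1}: we write down
the analytic disc first and let it determine the planes. Mapping a half-plane by
solutions of a real hypergeometric equation is an idea of Riemann and Schwarz;
see \cite{D} for its use in constructing minimal discs bounded by three lines.
Thomas shows in addition that the hulls in his examples have interior. That is
not part of Theorem~\ref{T:three}, and we do not reprove it.

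Section~\ref{S:tech} contains four lemmas. Theorems~\ref{T:N}, \ref{T:three} and
\ref{T:comm} are proved, in this order, in Sections~\ref{S:N}--\ref{S:comm}.

\section{Technical preliminaries}\label{S:tech}

We quote two classical results in one variable. The second is needed only for
optimality; see \cite[Chapter~X]{WW}.

\begin{result}[Runge]
If $X\subset\C$ is compact and $\C\setminus X$ is connected, then every function
holomorphic near $X$ is a uniform limit of polynomials on $X$.
\end{result}

\begin{result}[Frobenius]\label{R:frob}
Let $b,c$ be holomorphic near $0$, and suppose that the roots $\rho_1,\rho_2$ of
$\rho(\rho-1)+b(0)\rho+c(0)$, called the exponents, do not differ by an integer.
Then $\tau^2y''+\tau b\,y'+c\,y=0$ has a unique basis of solutions
$\tau^{\rho_k}g_k(\tau)$, $k=1,2$, with $g_k$ holomorphic near $0$ and $g_k(0)=1$.
\end{result}

Runge's theorem will be used as follows. Let $p\in\hull K$, let $f$ be a
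polynomial, and let $X\supset f(K)\cup\{f(p)\}$ be a closed set without holes.
The intersection of $X$ with a closed disc has connected complement. So if $h$
is holomorphic near $X$, or is a uniform limit on $X$ of such functions, then
\begin{equation}\label{E:runge}
 |h(f(p))\,q(p)|\le\sup_K|(h\circ f)\,q|\qquad\text{for every polynomial }q.
\end{equation}
Also, for a compact set $K'$ and a constant $M$,
\begin{equation}\label{E:root}
 |q(p)|\le M\sup_{K'}|q|\ \text{ for every polynomial }q
 \quad\Longrightarrow\quad p\in\hull{K'},
\end{equation}
as one sees by replacing $q$ with $q^n$ and taking $n$th roots. We put
$\sup_\emptyset=0$, so that the empty set has empty hull.

\begin{lemma}\label{L:fibre}
Let $p\in\hull K$, and let the polynomial $f$ map $K$ into a closed set $X$
without holes. If some open triangle with vertex $a:=f(p)$ misses $X$, then $p$
lies in the hull of $K':=K\cap\{f=a\}$.
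\end{lemma}

\begin{proof}
Adding $a$ to $X$ creates no hole, so assume $a\in X$. Let $c\to a$ inside the
triangle, along the bisector of the angle at $a$. The functions
\[
 h_c(\zeta)=\frac{a-c}{\zeta-c}
\]
are holomorphic near $X$ and equal $1$ at $a$. They are bounded on $X$ by a
constant $M$ independent of $c$, and they tend to $0$ uniformly outside each
neighbourhood of $a$. In the limit, \eqref{E:runge} gives
$|q(p)|\le M\sup_{K'}|q|$. Now apply \eqref{E:root}.
\end{proof}

The triangle exists whenever $X$ is a finite union of lines and rays. Applying
the lemma to the coordinates $w$ and $z$ in turn, we obtain:
\begin{equation}\label{E:star}
 \text{if $z(K)$ and $w(K)$ lie in finitely many lines through $0$, then }
 \hull K=K.
\end{equation}
In particular $\R^2$, and hence every totally-real plane, is polynomially convex.

\begin{lemma}\label{L:conic}
Let $\Pi_k=\{(\alpha_k\xi,\beta_k\bar\xi):\xi\in\C\}$ be finitely many distinct
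planes, with $V_k:=\alpha_k\beta_k\ne0$. Their union is polynomially convex if
and only if the rays $[0,\infty)V_k$ are distinct.
\end{lemma}

\begin{proof}
Each $\Pi_k$ is totally real, and on it $f(z,w)=zw$ equals $V_k|\xi|^2$. If the
rays are distinct, each fibre of $f$ in the union lies in a single plane, and
Lemma~\ref{L:fibre} gives polynomial convexity.

Suppose that $V_l$ and $V_m$, $l\neq m$, lie on the same ray. Parametrize the
curve $\{zw=V_l\}$ by $z\in\C\setminus\{0\}$. It meets $\Pi_l$ and $\Pi_m$, and
whenever it meets a plane $\Pi_k$, it does so in a circle $|z|=r_k$ which spans
that plane. Hence $r_l\ne r_m$. By the maximum principle, the annulus between
these two circles lies in their hull, and finitely many circles cannot cover it.
\end{proof}

\begin{lemma}\label{L:sep}
Let $P_0,P_1,P_2$ be as in \eqref{E:normal}, with $P_1\cup P_2$ polynomially
convex. Suppose that there is a real symmetric matrix $Q$ such that
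$x\tp QA_jx\ne0$ for all $x\in\R^2\setminus\{0\}$ and $j=1,2$. Then $E$ is
polynomially convex.
\end{lemma}

\begin{proof}
The polynomial $f(Z)=Z\tp QZ$, $Z\in\C^2$, is real on $P_0$, and
\[
 \im f\bigl((A_j+i\id)x\bigr)=2x\tp QA_jx,\qquad x\in\R^2.
\]
So $f$ vanishes on $P_1\cup P_2$ only at $0$. By homogeneity, it maps
$P_1\cup P_2$ into a double sector $S=\{|\im\zeta|\ge|\zeta|\sin2\theta\}$ with
$0<\theta<\pi/4$. The set $X=\R\cup S$ has no holes. Let $K\subset E$ be compact
and $p\in\hull K$. If $f(p)\notin S\setminus\{0\}$, then Lemma~\ref{L:fibre}
applies and the fibre lies in $P_0$, so $p\in P_0$.

If $f(p)\in S\setminus\{0\}$, put $c_\pm=-ie^{\pm i\theta}$ and
\[
 h(\zeta)=\zeta\sgn\re(c_+\zeta)+\zeta\sgn\re(c_-\zeta).
\]
Then $h=0$ on $\R$ and $|h(\zeta)|=2|\zeta|$ on $S$. Since $\re(c_\pm\zeta)\ne0$
on $X\setminus\{0\}$, the functions $c_\pm^{-1}\sqrt{c_\pm^2\zeta^2+\eta}$
(principal branch, $\eta>0$) are holomorphic near $X$. As $\eta\to0$, they
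converge uniformly on $X$ to the two terms of $h$. By \eqref{E:runge} and
\eqref{E:root}, $p$ lies in the hull of $K\cap(P_1\cup P_2)$, and hence in
$P_1\cup P_2$.
\end{proof}

The last lemma is algebraic. An \emph{eigenline} is a complex line spanned by an
eigenvector.

\begin{lemma}\label{L:eigen}
Under $(*)$, the matrices $A_1,\dots,A_N$ have a common eigenline in $\C^2$.
\end{lemma}

\begin{proof}
Let $A$ be in Jordan form and $B=\smat abcd$. Then
\begin{equation}\label{E:det}
 \det[A,B]=\begin{cases}
 (\lambda-\lambda')^2\,bc,& A=\diag(\lambda,\lambda'),\\
 -c^2,& A=\smat\lambda10\lambda.
 \end{cases}
\end{equation}
So any two of the $A_j$ share an eigenline. The sets of eigenlines of the
non-scalar $A_j$ therefore meet pairwise, and each has at most two elements.

Suppose that these sets have no common element. Then none is a singleton. If one
is $\{\ell_1,\ell_2\}$, then a set omitting $\ell_1$ has the form
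$\{\ell_2,\ell_3\}$, a set omitting $\ell_2$ must be $\{\ell_1,\ell_3\}$, and no
other pair meets all three. Matrices with exactly two eigenlines commute if and
only if they have the same eigenlines. Hence $L=3$, and every maximal reduction
has one matrix of each of the three types. In a basis along $\ell_1,\ell_2$,
these matrices are
\[
 A=\begin{pmatrix}\lambda&0\\0&\lambda'\end{pmatrix},\qquad
 B=\begin{pmatrix}\ast&b\\0&\ast\end{pmatrix},\qquad
 C=\begin{pmatrix}\ast&0\\c&\ast\end{pmatrix},
\]
with $\lambda\ne\lambda'$ and $bc\ne0$. Then
$\Tr(ABC-CBA)=(\lambda-\lambda')bc\ne0$, contrary to $(*)$.
\end{proof}

\section{The proof of Theorem~\ref{T:N}}\label{S:N}

\noindent(a) The eigenlines of a non-scalar real $2\times2$ matrix with real
eigenvalues are spanned by real vectors. So Lemma~\ref{L:eigen} gives a common
real eigenvector, and hence the triangular form. Now
\[
 P_j=\{((\mu_j+i)x+a_jy,\ (\nu_j+i)y):x,y\in\R\},\qquad j\ge1.
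\]
Thus $w(E)$ is a finite union of lines through $0$. The slice $\{z:(z,b)\in E\}$
is
\begin{itemize}
\item a finite union of lines through $0$, if $b=0$;
\item the line $\R$, if $b\in\R\setminus\{0\}$;
\item the set $yX_\nu$, if $b=(\nu+i)y$ with $\nu,y\in\R$ and $y\ne0$.
\end{itemize}
Suppose that no $X_\nu$ has a hole, and let $p\in\hull K$ with $K\subset E$
compact. Apply Lemma~\ref{L:fibre} with $f=w$, and then apply it to the resulting
fibre with $f=z$. We find that $p$ lies in the hull of $K\cap\{p\}$, so $p\in K$.
Conversely, if $U$ is a hole of $X_\nu$, then $U\times\{\nu+i\}$ misses $E$ and
lies in the hull of $\partial U\times\{\nu+i\}\subset E$.

Finally, a hole requires at least three lines, and the corresponding planes lie
in the real hyperplane $\{w\in(\nu+i)\R\}$. No real hyperplane contains two
transverse planes.

\medskip
\noindent(b) Let $e$ span a common eigenline, with $A_ke=\lambda_ke$. Then
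$A_k\bar e=\bar\lambda_k\bar e$. Since some $\lambda_j$ is non-real, $e,\bar e$
is a basis of $\C^2$. In this basis,
\[
 P_0=\{(\xi,\bar\xi):\xi\in\C\},\qquad
 P_k=\{((\lambda_k+i)\xi,\ (\bar\lambda_k+i)\bar\xi):\xi\in\C\}.
\]
We have $(\lambda_k+i)(\bar\lambda_k+i)=V_k$, and $V_k\ne0$ because $P_k$ is not
a complex line. The assertion is now Lemma~\ref{L:conic}.\qed

\section{The proof of Theorem~\ref{T:three}}\label{S:three}

\noindent\textbf{The sufficient conditions.}
Suppose that \eqref{E:def} holds for any $T$ at all. Then each of the forms
$x\tp\mathscr A_jx$ is definite. After conjugation by $T$, Lemma~\ref{L:sep}
applies with $Q=\id$, and $E$ is polynomially convex. It remains to find the
normal forms and to treat the case $\det[A_1,A_2]=0$ in $(i)$.

In $(i)$, make $A_1$ diagonal and write $A_2=\smat abcd$. If $\det[A_1,A_2]=0$,
then $bc=0$ by \eqref{E:det}. So $A_2$ has real eigenvalues, and
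Theorem~\ref{T:N}(a) applies with $N\le2$. Otherwise $bc\ne0$, and conjugation by
$\diag(|c/b|^{1/2},1)$ makes the off-diagonal entries equal in modulus.

In $(ii)$, the real and imaginary parts of an eigenvector of $A_1$ form a basis
in which $A_1\in\R\id+\R J$. Write $A_2$ as a symmetric matrix plus a multiple of
$J$, and diagonalize the symmetric part by a rotation. Rotations commute with
$J$, so this gives the required form.

\medskip
\noindent\textbf{Optimality.}
For $0\le\eps<1/6$, consider the equation
\begin{equation}\label{E:ode}
 y''+\Bigl(\frac{1-2\eps}{t}+\frac{4\eps}{t-1}\Bigr)y'
 +\Bigl(\frac{1+\eps^2}{t^2}+\frac{\eps(1-5\eps)}{t(t-1)^2}\Bigr)y=0.
\end{equation}
At $0$, $1$ and $\infty$ we use the coordinates $\tau=t$, $t-1$ and $-1/t$,
each of which preserves the upper half-plane $H$. Substituting $y=\tau^\rho$ and
comparing leading terms gives $(\rho-\eps)^2+1=0$ at $0$ and $\infty$, and
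$(\rho-\eps)(\rho-1+5\eps)=0$ at $1$. So the exponents are
\[
 \eps+i,\ \eps-i\quad\text{at $0$ and $\infty$};\qquad\qquad
 \eps,\ 1-5\eps\quad\text{at }1.
\]
For $\eps>0$, they all have positive real part, and Result~\ref{R:frob} applies
at each of the three points.

Let $Y$ be the $\C^2$-valued solution of \eqref{E:ode} with $Y(-1)=(1,0)$ and
$Y'(-1)=(0,1)$, continued analytically to $\overline H\setminus\{0,1\}$. Its
Wronskian never vanishes, so $Y(t)$ and $Y'(t)$ are independent over $\C$. Put
$I_0=(-\infty,0)$, $I_1=(0,1)$, $I_2=(1,\infty)$, and define totally-real planes
\[
 P_j^\eps:=\R\,Y(x)+\R\,Y'(x),\qquad x\in I_j.
\]
Since \eqref{E:ode} has real coefficients, on $I_j$ we have
$Y=y_1Y(x)+y_2Y'(x)$ with real solutions $y_1,y_2$. Hence $P_j^\eps$ does not
depend on $x$, and it is the real span of the values of $Y$ on any open
subinterval of $I_j$. Clearly $P_0^\eps=\R^2$.

\smallskip
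\noindent\emph{Claim 1. For $\eps>0$, the union of the three planes is not
polynomially convex.}

As the exponents have positive real part, $Y$ extends continuously to
$\overline H\cup\{\infty\}$, with value $0$ at $0$, $1$ and $\infty$. Thus
$K=Y(\R\cup\{\infty\})$ is a compact subset of the union, and
$Y(H)\subset\hull K$ by the maximum principle. If $Y(H)$ lay in the union, then
$Y$ would map some open disc into a single plane $P_j^\eps$. On that disc both
$Y'$ and $iY'$ would lie in $P_j^\eps$. This is impossible, since $Y'\ne0$ and
the plane is totally real.

\smallskip
\noindent\emph{Claim 2. For $\eps>0$, the union of any two of the planes is
polynomially convex.}

The two corresponding intervals share an endpoint in $\{0,1,\infty\}$. After a
linear change of coordinates in $\C^2$, we have
$Y=(\tau^{\rho_1}g_1,\tau^{\rho_2}g_2)$ near that point, where
$\tau^\rho=e^{i\pi\rho}|\tau|^\rho$ for $\tau<0$.

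At $1$, the uniqueness in Result~\ref{R:frob} shows that $g_1$ and $g_2$ are real
for real $\tau$. The two planes are therefore $\R\times\R$ and
$e^{i\pi\rho_1}\R\times e^{i\pi\rho_2}\R$, and \eqref{E:star} applies. At $0$ and
$\infty$, uniqueness gives $g_2=\bar g_1$ for real $\tau$. The two planes are
then
\[
 \{(\xi,\bar\xi):\xi\in\C\}\quad\text{and}\quad
 \{(e^{i\pi\rho_1}\xi,\ e^{i\pi\rho_2}\bar\xi):\xi\in\C\}.
\]
Lemma~\ref{L:conic} applies, because $e^{i\pi(\rho_1+\rho_2)}=e^{2\pi i\eps}$ is
not a positive number.

\smallskip
\noindent\emph{Claim 3. Let $\kappa=\coth\pi$. For small $\eps$ and $j=1,2$, we
have $P_j^\eps=M(A_j^\eps)$, where $A_j^\eps\to\kappa J$ as $\eps\to0$.}

For $\eps=0$ the equation is $t^2y''+ty'+y=0$, and $Y=(\cos\phi,-\sin\phi)$ with
$\phi=\log t-i\pi$. For real $x$ this gives
\[
 Y(e^x)=\sinh\pi\cdot(\kappa J+i\id)\begin{pmatrix}\sin x\\ \cos x\end{pmatrix},
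\]
so $P_1^0=P_2^0=M(\kappa J)$. Fix $x_j\in I_j$, and let $W_j^\eps$ be the matrix
with columns $Y(x_j)$ and $Y'(x_j)$. It depends continuously on $\eps\ge0$, since
the coefficients of \eqref{E:ode} do. The matrix $\im W_j^0$ is invertible,
because $M(\kappa J)\cap\R^2=\{0\}$. The claim follows with
$A_j^\eps=(\re W_j^\eps)(\im W_j^\eps)^{-1}$.

\smallskip
The pair $(\kappa J,\kappa J)$ lies in the open set $\Omega$, and hence so does
$(A_1^\eps,A_2^\eps)$ for small $\eps>0$. By Claims 1 and 2 and the first part of
the proof, $(A_1^\eps,A_2^\eps)\notin\Omega^*$. On the other hand, for $\delta>0$
the pair $(\kappa J+\delta\id,\kappa J-\delta\id)$ satisfies the conditions in
$(ii)$ with $T=\id$, both determinants in \eqref{E:def} being $4\delta^2$. Its
planes have polynomially convex pairwise unions by Lemma~\ref{L:conic}, since the
numbers $V_k$ are $1$ and $\kappa^2+\delta^2-1\pm2i\delta$. So this pair lies in
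$\Omega^*$. Letting $\delta\to0$, we conclude that
$(\kappa J,\kappa J)\in\partial\Omega^*$.\qed

\section{The proof of Theorem~\ref{T:comm}}\label{S:comm}

Put $C=[A_1,A_2]$ and $Q=JC$. For a $2\times2$ matrix $B$, the product $JB$ is
symmetric exactly when $\Tr B=0$. Since $\Tr C=\Tr(CA_1)=\Tr(CA_2)=0$, the
matrices $Q$, $QA_1$ and $QA_2$ are symmetric. By hypothesis,
\[
 \det(QA_j)=\det[A_1,A_2]\,\det A_j>0,\qquad j=1,2.
\]
So each $QA_j$ is definite, and Lemma~\ref{L:sep} applies.\qed

\begin{thebibliography}{99}

\bibitem{AG} H. Alagandala and S. Gorai, \emph{Carleman approximation for certain
sets with an isolated singularity}, arXiv:2606.30792 (2026).

\bibitem{D} B. Daniel, \emph{Minimal disks bounded by three straight lines in
Euclidean space and trinoids in hyperbolic space}, arXiv:math/0307066.

\bibitem{Fl} C. A. A. Florentino, \emph{Simultaneous similarity and
triangularization of sets of 2 by 2 matrices}, Linear Algebra Appl. \textbf{431}
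(2009); arXiv:0809.3032.

\bibitem{G1} S. Gorai, \emph{On the polynomial convexity of the union of more than
two totally-real planes in $\C^2$}, arXiv:1108.5625 (August 2011).

\bibitem{G2} S. Gorai, \emph{On the polynomial convexity of the union of three
totally-real planes in $\C^2$}, Int. Math. Res. Not. IMRN (2013).

\bibitem{G3} S. Gorai, \emph{A note on polynomial convexity of the union of
finitely many totally-real planes in $\C^2$}, J. Math. Anal. Appl. \textbf{418}
(2014).

\bibitem{G4} S. Gorai, \emph{Certain real surfaces in $\C^2$ with isolated
singularities}, Ann. Inst. Fourier, published online (2026); arXiv:1909.04085.

\bibitem{K} E. Kallin, \emph{Fat polynomially convex sets}, in: Function Algebras
(Tulane, 1965), Scott--Foresman, 1966.

\bibitem{St} G. Stolzenberg, \emph{Polynomially and rationally convex sets}, Acta
Math. \textbf{109} (1963), 259--289.

\bibitem{S} E. L. Stout, \emph{Polynomial Convexity}, Progress in Mathematics 261,
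Birkh\"auser, 2007.

\bibitem{T} P. J. Thomas, \emph{Unions minimales de $n$-plans r\'eels d'enveloppe
\'egale \`a $\C^n$}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math.
Soc., 1991.

\bibitem{Wk} B. M. Weinstock, \emph{On the polynomial convexity of the union of
two maximal totally real subspaces of $\C^n$}, Math. Ann. \textbf{282} (1988),
131--138.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis},
4th ed., Cambridge University Press, 1927.

\bibitem{Wi} J. Wiegerinck, \emph{Local polynomially convex hulls at degenerated CR
singularities of surfaces in $\C^2$}, Indiana Univ. Math. J. \textbf{44} (1995).

\end{thebibliography}

\end{document}
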